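\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title[The borderline case of Tian's criterion]
{Wronskians and the borderline case of Tian's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

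\begin{document}

\begin{abstract}
We give an elementary proof of Fujita's theorem that a Fano manifold $X$ of
dimension $n\geq 2$ with $\alpha(X)\geq n/(n+1)$ is K-stable. Besides the
general valuative criterion, it uses only the Riemann--Roch formula, linear
algebra and the chain rule. It also gives an explicit lower bound, greater than
one, for the delta invariant of $X$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

Consider a \emph{Fano manifold} $X$ of dimension $n$, so that $X$ is a smooth
complex projective variety and $-K_X$ is ample. Tian \cite{Tia87} proved that
$X$ carries a K\"ahler--Einstein metric as soon as its alpha invariant exceeds
$n/(n+1)$. By a theorem of Demailly, this invariant has the following algebraic
description, which we adopt.

\begin{definition}[{\cite{Tia87, Dem08}}]\label{alpha_dfn}
The \emph{alpha invariant} $\alpha(X)$ is the supremum of the numbers $c>0$
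for which $(X,cD)$ is log canonical for all effective $\Q$-divisors
$D\sim_\Q -K_X$.
\end{definition}

On the algebraic side, Odaka and Sano \cite[Theorem 1.4]{OS12} showed that
$\alpha(X)>n/(n+1)$ implies K-stability and that $\alpha(X)\geq n/(n+1)$ implies
K-semistability; see also \cite{FO, BJ}. The borderline case was settled by
Fujita \cite{Fuj}. The purpose of this article is to give a simpler proof of his
theorem.

\begin{theorem}[{Main Theorem, \cite{Fuj}}]\label{mainthm}
Every Fano manifold $X$ of dimension $n\geq 2$ with $\alpha(X)\geq n/(n+1)$ is
K-stable. Consequently $X$ has a K\"ahler--Einstein metric, and $\Aut(X)$ is
finite.
\end{theorem}

The proof consists of two independent inequalities. Put
$V:=((-K_X)^{\cdot n})$, and let $r$ be a positive integer such that $-rK_X$ is
very ample. Under the hypotheses of Theorem \ref{mainthm}, we show that
\begin{equation}\label{main_eq}
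\frac{1}{\delta(X)}\leq
1-\frac{1}{r^{n+1}V}\left(\frac{1}{V^{1/n}}-\frac{1}{n+1}\right)
\quad\text{and}\quad V<(n+1)^n,
\end{equation}
where $\delta(X)$ is the invariant of Fujita and Odaka recalled in
\S\ref{K_section}. Hence $\delta(X)>1$, and $X$ is even uniformly K-stable.
Uniform K-stability could already be deduced from Theorem \ref{mainthm} and the
finite generation theorem of \cite{LXZ}. The explicit bound on $\delta(X)$
appears to be new.

\begin{example}
A smooth del Pezzo surface $X$ of degree four has $\alpha(X)=2/3$
\cite[Theorem 1.7]{Che08}. Taking $V=4$ and $r=1$ in \eqref{main_eq} gives
$\delta(X)\geq 24/23$. A smooth hypersurface of degree $n+1\geq 3$ in
$\pr^{n+1}$ has $\alpha(X)\geq n/(n+1)$ \cite[Theorem 1.3]{Che01}, so
\eqref{main_eq} applies with $V=n+1$ and $r=1$. We do not claim that these bounds
are sharp. For other estimates of $\delta$ by local positivity, see \cite{AZ}.
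\end{example}

\begin{remark}\label{sing_rmk}
Liu and Zhuang \cite{LZ} showed that Theorem \ref{mainthm} fails for singular
Fano varieties. Recent singular examples just below the threshold $n/(n+1)$ are
given in \cite{LW, WZ}. The essential use of smoothness in our proof is
Lemma \ref{W_lemma}.
\end{remark}

Let us compare the argument with the earlier ones. The proof in \cite{Fuj}
analyzes a hypothetical destabilizing divisor $F$ over $X$. It extracts $F$ by
finite generation and the geography of ample models. It then uses the
differentiability of the volume, Okounkov bodies, the Brunn--Minkowski theorem
and a volume criterion for nefness to produce a $\pr^1$-fibration, and it
finally identifies $X$ with $\pr^n$. A different ending is provided by
\cite[Theorem 3.1]{LZ}, where the center of $F$ is shown to be a weakly
exceptional singularity, but that result starts from the same analysis. We know
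of no other proof of the general statement.

None of these steps occurs here, and there is no equality case to classify. We
take any prime divisor $F$ over $X$ and any basis of $H^0(X,-mrK_X)$, and sort
the vanishing orders along $F$. A dimension count bounds each order in terms of
$\alpha(X)$. These bounds alone would give $\delta(X)\geq 1$. For the
$\binom{m+n}{n}$ smallest orders, which form a positive proportion of the whole,
we use instead a bound coming from a Wronskian (\S\ref{order_section}). This is
an improvement exactly when $V<(n+1)^n$, and a second dimension count proves
that inequality (\S\ref{proof_section}). The sources of the individual ideas are
indicated where they are used.

All varieties are defined over $\C$. Our terminology for singularities of pairs
is that of \cite{KM}.

\section{K-stability}\label{K_section}

A Fano manifold $X$ is \emph{K-stable} if every nontrivial normal ample test
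configuration of $(X,-K_X)$ has positive Donaldson--Futaki invariant
\cite{Tia97, Don02}. As in \cite{Fuj}, we verify this condition by means of
divisors over $X$.

A \emph{prime divisor over} $X$ is a prime divisor $F$ on a variety $Y$ with a
projective birational morphism $\sigma\colon Y\to X$. We may take $Y$ smooth.
The \emph{log discrepancy} of $F$ is $A_X(F):=1+\ord_F(K_{Y/X})$. For a function,
a section or a divisor on $X$, the symbol $\ord_F$ denotes the order of its
pullback along $F$. A pair $(X,cD)$ is log canonical exactly when
$c\cdot\ord_F D\leq A_X(F)$ for all $F$. So Definition \ref{alpha_dfn} gives
\begin{equation}\label{alpha_eq}
\alpha(X)\ord_F s\leq k\,A_X(F)
\qquad\text{for }k\geq 0\text{ and }0\neq s\in H^0(X,-kK_X).
\end{equation}

\begin{definition}[{\cite[Definitions 0.1 and 0.2]{FO}}]
A $\Q$-divisor is \emph{of $k$-basis type} if it equals
$\frac{1}{kN}\sum_{j=1}^N\DIV(s_j)$ for some basis $s_1,\dots,s_N$ of
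$H^0(X,-kK_X)$. Let $\delta_k(X)$ be the supremum of the numbers $c$ such that
$(X,cD)$ is log canonical for all $D$ of $k$-basis type, and put
$\delta(X):=\limsup_{k\to\infty}\delta_k(X)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 0.3]{FO}}]\label{delta_theorem}
If $\delta(X)>1$, then $X$ is uniformly K-stable, and in particular K-stable.
\end{theorem}

This is a form of the valuative criterion of Fujita and Li \cite{FujVal, Li},
which is also the starting point of \cite{Fuj}. The form used there would serve
us equally well; see Remark \ref{beta_rmk}. The criterion is valid for all
log terminal Fano varieties, including the counterexamples of
Remark \ref{sing_rmk}.

\section{Vanishing orders of a basis}\label{order_section}

In this section we prove the first inequality in \eqref{main_eq}. We begin with a
local statement. Put $P_m:=\binom{m+n}{n}$, the number of monomials of degree at
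most $m$ in $n$ variables.

\begin{lemma}\label{W_lemma}
Let $\sigma\colon Y\to X$ be a birational morphism of smooth $n$-dimensional
varieties, let $F\subset Y$ be a prime divisor, let $q$ be a smooth point of $F$,
and put $p:=\sigma(q)$. If $f_1,\dots,f_{P_m}\in\sO_{X,p}$ induce a basis of
$\sO_{X,p}/\fm_p^{m+1}$, then
\[
\sum_{j=1}^{P_m}\ord_F f_j\leq\frac{mP_m}{n+1}\,A_X(F).
\]
\end{lemma}

\begin{proof}
Let $U:=\{u\in\Z_{\geq 0}^n : |u|\leq m\}$. The $n+1$ numbers
$m-|u|,u_1,\dots,u_n$ play symmetric roles and add up to $m$, so
\[
\sum_{u\in U}u_i=\frac{mP_m}{n+1}=:M\qquad(1\leq i\leq n).
\]
Choose local coordinates $z_1,\dots,z_n$ at $p$ and $y_1,\dots,y_n$ at $q$, with
$F=\{y_1=0\}$ near $q$. Consider the Wronskians
\[
W_z:=\det\bigl(\partial_z^u f_j\bigr)_{u\in U,\,j},\qquad
W_y:=\det\bigl(\partial_y^u(\sigma^*f_j)\bigr)_{u\in U,\,j}.
\]
The hypothesis says that $W_z(p)\neq 0$.

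Let $J$ be the Jacobian matrix of $\sigma$ in these coordinates. By the chain
rule, the vector $(\partial_y^u\sigma^*f)_{u\in U}$ is obtained from
$(\sigma^*\partial_z^uf)_{u\in U}$ by applying a matrix independent of $f$. This
matrix is block triangular with respect to $|u|$, and its diagonal blocks are
$\Sym^kJ$ for $0\leq k\leq m$. If $J$ has eigenvalues
$\lambda_1,\dots,\lambda_n$ at a point, then these blocks have eigenvalues
$\lambda^u$ for $u\in U$, whose product is $(\lambda_1\cdots\lambda_n)^M$. Hence
\[
W_y=(\det J)^M\,\sigma^*W_z,\qquad\text{and so}\qquad
\ord_FW_y=M\bigl(A_X(F)-1\bigr).
\]
On the other hand, $\partial_y^u$ lowers the order along $F$ by at most $u_1$.
Every term in the expansion of the determinant $W_y$ therefore has order at least
$\sum_j\ord_Ff_j-M$. Comparing the two gives $\sum_j\ord_Ff_j\leq MA_X(F)$.
\end{proof}

\begin{remark}
This computation is the several-variable form of the classical one behind the
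Pl\"ucker formulas for curves. Applied to $\pr^n$, the lemma gives
$\delta_k(\pr^n)\geq 1$, which is known from \cite[Corollary 7.2]{RTZ}. It plays
the role that the inequality of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}
usually plays for valuations centered at a smooth point.
\end{remark}

For the rest of this section, $X$ is an $n$-dimensional Fano manifold with
$\alpha(X)\geq n/(n+1)$. We fix $r\in\Z_{>0}$ such that $L:=-rK_X$ is very ample,
and we write $V:=((-K_X)^{\cdot n})$ and $N_m:=h^0(X,mL)$.

\begin{proposition}\label{order_proposition}
Let $F$ be a prime divisor over $X$, and let $s_1,\dots,s_{N_m}$ be a basis of
$H^0(X,mL)$, numbered so that the orders $a_j:=\ord_Fs_j$ are non-decreasing.
\begin{enumerate}
\item\label{order1}
We have $P_m\leq N_m$ and
$\displaystyle\sum_{j=1}^{P_m}a_j\leq\frac{mP_m}{n+1}\,A_X(F)$.
\item\label{order2}
If $0\leq k\leq m$ and $1\leq j\leq N_k$, then
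$\displaystyle a_j\leq\frac{n+1}{n}\,rk\,A_X(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $p\in X$ as in Lemma \ref{W_lemma}. Since $L$ is very ample, there are
$t_0,\dots,t_n\in H^0(X,L)$ such that $t_0(p)\neq 0$ and
$t_1/t_0,\dots,t_n/t_0$ are local coordinates at $p$. Note that $\ord_Ft_0=0$.

\eqref{order1} The monomials of degree $m$ in $t_0,\dots,t_n$ show that the map
\[
H^0(X,mL)\to\sO_{X,p}/\fm_p^{m+1},\qquad s\mapsto s/t_0^m,
\]
is surjective. So some $P_m$ of the sections $s_j$ map to a basis of the target.
Lemma \ref{W_lemma} bounds the sum of their orders, and this sum is at least
$a_1+\dots+a_{P_m}$.

\eqref{order2} The subspace $t_0^{m-k}\cdot H^0(X,kL)$ of $H^0(X,mL)$ has
dimension $N_k$, while the span of $s_j,\dots,s_{N_m}$ has codimension
$j-1<N_k$. Thus this span contains a nonzero section $t_0^{m-k}s$ with
$s\in H^0(X,kL)$. Then $a_j\leq\ord_F(t_0^{m-k}s)=\ord_Fs$, and we apply
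\eqref{alpha_eq}.
\end{proof}

Part \eqref{order2} is a linear algebra substitute for the estimate of the
barycenter of an Okounkov body in \cite[proof of Theorem 3.2]{FO}. It remains to
add up the two bounds.

\begin{proposition}\label{delta_proposition}
We have $\delta(X)\geq 1/(1-\eta)$, where
\[
\eta:=\frac{1}{r^{n+1}V}\left(\frac{1}{V^{1/n}}-\frac{1}{n+1}\right).
\]
\end{proposition}

\begin{proof}
Note that $\eta<1$, since $V\geq 1$. All implied constants below depend only on
$X$ and $r$. Put $\varphi(x):=(n!\,x/V)^{1/n}$ for $x\geq 0$. From
$N_m=V(rm)^n/n!+O(m^{n-1})$ and $P_m=m^n/n!+O(m^{n-1})$ we get
\begin{equation}\label{phi_eq}
\varphi(N_m)=rm+O(1),\qquad\varphi(P_m)=\frac{m}{V^{1/n}}+O(1).
\end{equation}

Let $F$, $s_j$ and $a_j$ be as in Proposition \ref{order_proposition}, and write
$A:=A_X(F)$. For $P_m<j\leq N_m$, choose $k\in\{1,\dots,m\}$ with
$N_{k-1}<j\leq N_k$. Then $rk=\varphi(N_{k-1})+O(1)\leq\varphi(j)+O(1)$, so
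Proposition \ref{order_proposition} \eqref{order2} gives
\[
\frac{a_j}{A}\leq\frac{n+1}{n}\,\varphi(j)+O(1).
\]
The function $\frac{n+1}{n}\varphi(x)$ is increasing and is the derivative of
$x\varphi(x)$. Comparing the sum with the integral and using \eqref{phi_eq}, we
obtain
\begin{align*}
\frac{1}{A}\sum_{j=P_m+1}^{N_m}a_j
&\leq N_m\varphi(N_m)-P_m\varphi(P_m)+O(m^n)\\
&=rmN_m-\frac{mP_m}{V^{1/n}}+O(m^n).
\end{align*}
Now add the bound of Proposition \ref{order_proposition} \eqref{order1} and
divide by $rmN_m$. Since $P_m/N_m=1/(r^nV)+O(1/m)$, the result is
\begin{equation}\label{sum_eq}
\frac{1}{rmN_m}\sum_{j=1}^{N_m}a_j\leq\left(1-\eta+\frac{C}{m}\right)A_X(F),
\end{equation}
with a constant $C>0$ independent of $m$, of $F$ and of the basis. The left side
is the order along $F$ of the divisor of $rm$-basis type defined by
$s_1,\dots,s_{N_m}$. Hence $\delta_{rm}(X)\geq(1-\eta+C/m)^{-1}$, and we let
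$m\to\infty$.
\end{proof}

\begin{remark}\label{beta_rmk}
For a basis adapted to the filtration by $\ord_F$, we have
\[
\sum_ja_j=rm\int_0^\infty\dim\{s\in H^0(X,mL):\ord_Fs\geq rmx\}\,dx
\]
(cf.\ \cite[Lemma 2.2]{FO}). So \eqref{sum_eq} and Fatou's lemma show that the
invariant used in \cite{Fuj} satisfies
\[
\beta(F):=A_X(F)V-\int_0^\infty\vol(-K_X-xF)\,dx\geq\eta\,V A_X(F).
\]
\end{remark}

\section{A strict bound for the volume}\label{proof_section}

In this section we show that $\eta>0$ and deduce Theorem \ref{mainthm}. The usual
construction of a divisor with high multiplicity at a point gives
$\alpha(X)^nV\leq n^n$ (see \cite[\S 6]{Kol}), and hence $V\leq(n+1)^n$. To make
the inequality strict, we also prescribe a factor of the leading form of the
divisor. The second term of the Riemann--Roch formula leaves enough room for
this.

\begin{theorem}\label{vol_theorem}
Let $X$ be a Fano manifold of dimension $n\geq 2$ with $\alpha(X)\geq n/(n+1)$.
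Then $V:=((-K_X)^{\cdot n})<(n+1)^n$.
\end{theorem}

\begin{proof}
Suppose that $V\geq(n+1)^n$. Let $m$ be a large integer and put $d:=(n+1)m$.
The Riemann--Roch formula with Serre vanishing, and the expansion of
$P_d=(d+1)\cdots(d+n)/n!$, give
\begin{align*}
h^0(X,-mK_X)&=\frac{V}{n!}\left(m^n+\frac{n}{2}m^{n-1}\right)+O(m^{n-2}),\\
P_d&=\frac{(n+1)^n}{n!}\left(m^n+\frac{n}{2}m^{n-1}\right)+O(m^{n-2}).
\end{align*}
We may therefore fix $m$ such that $h^0(X,-mK_X)>P_d-m^{n-1}$.

Choose a point $p\in X$, a regular system of parameters $z_1,\dots,z_n$ at $p$
and a local trivialization of $-K_X$. The number of monomials of degree $d$
divisible by $z_1^{2m}$ is
\[
\binom{(n-1)m+n-1}{n-1}\geq m^{n-1}.
\]
At most $P_d-m^{n-1}$ other monomials have degree $\leq d$, so their coefficients
all vanish in the Taylor series of some nonzero $s\in H^0(X,-mK_X)$. That is,
\[
s=z_1^{2m}g(z)+(\text{terms of degree}\geq d+1),
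\]
where $g$ is a possibly zero form of degree $d-2m$.

Let $E$ be the exceptional divisor of the weighted blowup of $p$ with weights
$(2m+1,2m,\dots,2m)$. Then $A_X(E)=2mn+1$. Every monomial occurring in $s$ has
weight at least $2m(d+1)$, so $\ord_Es\geq 2m(d+1)$. By \eqref{alpha_eq},
\[
\alpha(X)\leq\frac{m(2mn+1)}{2m(d+1)}=\frac{nm+\frac12}{(n+1)m+1}<\frac{n}{n+1},
\]
where the last inequality holds because $1/2<n/(n+1)$ for $n\geq 2$. This
contradicts the hypothesis.
\end{proof}

\begin{remark}
Theorem \ref{vol_theorem} also follows from the K-semistability proved in
\cite{OS12} together with Fujita's theorem \cite{FujVol} that $\pr^n$ is the only
K-semistable Fano manifold with $V\geq(n+1)^n$. The count above avoids any
characterization of $\pr^n$. A related comparison of $h^0(X,-mK_X)$ with
$P_{(n+1)m}$, under a hypothesis on $\delta_m(X)$, is due to Zhang \cite{Zha}.
For $X=\pr^1$ we have $\alpha(X)=1/2$, $V=2$ and $\eta=0$, so the hypothesis
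$n\geq 2$ is needed.
\end{remark}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Theorem \ref{vol_theorem} says that the number $\eta$ of
Proposition \ref{delta_proposition} is positive. Thus $\delta(X)>1$, and $X$ is
K-stable by Theorem \ref{delta_theorem}.

The two consequences follow in the standard way, as in \cite{Fuj}. A K-stable
Fano manifold has a K\"ahler--Einstein metric \cite{CDS, Tia15}. By Matsushima's
theorem \cite{Mat}, the linear algebraic group $\Aut(X)$ is then reductive. If it
were infinite, it would contain $\G_m$. This one-parameter subgroup and its
inverse would define nontrivial product test configurations with opposite
Donaldson--Futaki invariants, contrary to K-stability.
\end{proof}

\end{document}
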